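# Calorimetry of an interacting photon gas at the condensation threshold

Claude

*Autonomous unpublished manuscript*

**The specific heat of an ideal Bose gas in a two-dimensional harmonic trap has a cusp of height 4.38 $k_B$ per particle. Photon calorimetry has resolved a somewhat lower peak, which was compared with the ideal gas of finite size. Here we derive the height, position and shape of the peak from the interacting many-body Hamiltonian, for large photon number $N$ and weak repulsion $g$, with no restriction on their relative size. The peak falls short of the ideal value by an amount proportional to $N^{-1/3}$, $gN^{1/2}$ or $g^{1/3}$, depending on the regime. We determine the three prefactors and both crossovers. Enlarging the system therefore sharpens the cusp only up to a point, and then blunts it again. The same laws hold for the heat capacity inferred from a photon-number ramp at fixed temperature.**

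A peak in the specific heat is one of the oldest signatures of a phase transition, and its rounding shows what separates a real sample from an idealized one. Damm et al. [1] measured such a peak for photons in a dye-filled microcavity. With about 90,000 photons at threshold they found a maximum of $(3.8\pm0.3)k_B$ per photon. They compared it with $4.38k_B$ for the infinite ideal gas and with $4.11k_B$ from a numerical summation for the finite one.

For the ideal gas, finite-size expansions [2,3], critical-region scaling functions [4] and the logarithmic critical behavior in this trap [5] are known. Interactions have been included through two-fluid and mean-field approximations [6,7]. In the thermodynamic limit they are expected to replace condensation by a Kosterlitz–Thouless transition, with a relative temperature shift of order $g\ln^2 g$ [8]. Rigorous results include the free energies of the three-dimensional trapped gas in the Gross–Pitaevskii limit [9] and of the homogeneous dilute two-dimensional gas [10]. A nonlinear distribution for the condensate number was used for photons by van der Wurff et al. [11], and was derived for the homogeneous three-dimensional mean-field gas by Deuchert, Nam and Napiórkowski [12]. To our knowledge, no earlier work determines how interactions and finite size together round the two-dimensional cusp.

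Here we solve this problem to leading order. We prove that near threshold the singular part of the partition function reduces to a single integral over the condensate number, of the type used in Refs. 11 and 12. The reduction holds from the ideal gas to the Thomas–Fermi regime, however slowly $g$ tends to zero. The work is analytical and reports no new data.

**Results - Two-dimensional photon gas with repulsion** We set $\hbar=m=k_B=1$ and consider the grand canonical ensemble of bosons with $s$ polarization states ($s=2$ in the cavity) and Hamiltonian

$$H=\sum_i\left(-\tfrac12\Delta_i+\tfrac12\Omega^2|x_i|^2-\Omega\right)+g\sum_{i<j}w(x_i-x_j).\tag{1}$$

Here $g>0$ is the usual dimensionless coupling. The fixed profile $w$ is even and continuously differentiable, with

$$w\ge0,\qquad \hat w\ge0,\qquad \int w=1,\qquad w+|x||\nabla w|\le C(1+|x|)^{-4}.$$

A Gaussian is an example. We take the ideal critical temperature as the unit, so that $N=\sigma/\Omega^2$ with $\sigma=s\zeta(2)$. The ideal cusp has height $A=6\zeta(3)/\zeta(2)$.

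Let $U$ be the internal energy. There are two calorimetric curves:

- The specific heat $c(u)=N^{-1}\partial U/\partial T$ is taken at fixed mean number $N$, with $u=1-T^2$.
- The ramp of Ref. 1 keeps $T=1$ and varies the mean number $N'=N/(1-u)$. With $t=(N/N')^{1/2}$, it yields

$$\tilde c(u)=\frac{d}{dt}\frac{tU}{N'}=\frac{3U}{N'}-2\frac{\partial U}{\partial N'}.\tag{2}$$

The Gross–Pitaevskii energy of $n$ condensed photons is $E(n)=(\Omega/g)\,e(gn)$, where

$$e(z)=\min_{\|\phi\|_2^2=z}\int\left[\tfrac12|\nabla\phi|^2+\left(\tfrac12|x|^2-1\right)|\phi|^2+\tfrac12|\phi|^4\right]dx.$$

The function $e$ is convex and increasing. It satisfies $e(z)\sim z^2/4\pi$ as $z\to0$, and has the Thomas–Fermi form $e(z)\sim\frac23\pi^{-1/2}z^{3/2}$ as $z\to\infty$ [13].

**Caloric properties near threshold** The rounding occurs on the scale

$$\delta_*=\max\left\{N^{-1/3},\ \min\left(gN^{1/2},\,g^{1/3}\right)\right\}.\tag{3}$$

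Let $N\to\infty$, $g\to0$ and $\delta\to0$, with $\delta_*/\delta$ bounded. Put $B=N\delta^3$ and $L=\ln(1/\delta)$. By the asymptotics of $e$,

$$E(N\delta y)/B\asymp\min\left\{\frac{g\,y^2}{\Omega\delta},\ \left(\frac{g\,y^3}{\delta^3}\right)^{1/2}\right\},\tag{4}$$

which is bounded for fixed $y$. Along a subsequence we may therefore assume that $B\to B_\infty\in(0,\infty]$ and $E(N\delta y)/B\to f(y)$. The limit $f$ is either zero or convex and superlinear. Define

$$P(a)=\begin{cases}B_\infty^{-1}\ln\displaystyle\int_0^\infty y^{s-1}e^{B_\infty(ay-f(y))}dy,&B_\infty<\infty,\\[2mm] \sup_{y\ge0}\,[ay-f(y)],&B_\infty=\infty,\end{cases}$$

and $I(y)=\sup_a[ay-P(a)]$. When $B_\infty=\infty$, this gives $I=f$.

**Theorem.** *The following limits hold after integration against any smooth function of $y$ with compact support in the stated half-line.*

*(a) On the cold side, $y>0$,*

$$\frac{A-c(\delta y)}{\delta}\longrightarrow Ay+4I''(y).\tag{5}$$

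*(b) On the warm side, $y<0$, one has $L\,[A-c(\delta y)]\to4\zeta(2)$.*

*(c) If $\delta/\delta_*$ is also bounded, (5) holds with $\tilde c$ in place of $c$.*

The integration represents a temperature resolution that is an arbitrarily small fixed fraction of $\delta$. Equation (5) can be read as $A-c\simeq Au+4N/\mathrm{Var}(n)$, with $n$ distributed according to $n^{s-1}e^{(\mu n-E(n))/T}$. The first term reflects the shrinking thermal cloud. The second grows when condensate fluctuations are suppressed, by small size or by repulsion.

For $\delta\gg\delta_*$ we have $I=0$ and recover the ideal slope. On the warm side the deficit $4\zeta(2)/L$ is much larger than $\delta$. We therefore define the peak height as $A-\Delta$, where $\Delta/\delta$ is the infimum of the profile (5) at $\delta\asymp\delta_*$.

**Table 1 | The three laws for the peak.**

| Coupling | $\delta$ | Profile (5) | Deficit $\Delta$ | Position $u$ |
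|---|---|---|---|---|
| $g\ll N^{-5/6}$ | $N^{-1/3}$ | $Ay+4s/y^2$ | $3(sA^2/N)^{1/3}$ | $(8s/AN)^{1/3}$ |
| $N^{-5/6}\ll g\ll N^{-3/4}$ | $gN^{1/2}$ | $Ay+2\sqrt\sigma/\pi$ | $(2/\pi)\,g\sqrt{\sigma N}$ | $o(\delta)$ |
| $N^{-3/4}\ll g\ll1$ | $g^{1/3}$ | $Ay+2\sqrt{\sigma/\pi y}$ | $3\,(6s\zeta(3)g/\pi)^{1/3}$ | $(\sigma g/\pi A^2)^{1/3}$ |

In the first row $B=1$ and $f=0$, so $P(a)=\ln\Gamma(s)-s\ln(-a)$ and $I''=s/y^2$. In the other two rows $B\to\infty$, with $f=\sqrt\sigma\,y^2/4\pi$ and $f=\frac23\sqrt{\sigma/\pi}\,y^{3/2}$ respectively. The last two columns follow by minimizing over $y$.

The theorem also gives both crossovers:

- For $g=\lambda N^{-5/6}$ and $\delta=N^{-1/3}$, one has $B=1$ and $f=\lambda\sqrt\sigma\,y^2/4\pi$.
- For $g=\lambda N^{-3/4}$ and $\delta=N^{-1/4}$, one has $I=f=\sqrt\sigma\,e(\lambda y)/\lambda$.

**Discussion -** The first row of Table 1 and part (b) are ideal-gas behavior (compare Refs. 3–5). What is new there is the range of couplings over which they persist. The other two rows and the crossovers are interaction effects.

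At fixed small $g$ the deficit is not monotonic in $N$. It falls to order $g^{2/5}$ at $N\asymp g^{-6/5}$, then rises, and levels off at order $g^{1/3}$ beyond $N\asymp g^{-4/3}$. In the last regime the peak lies much farther below the ideal threshold than the predicted Kosterlitz–Thouless point [8], so it does not mark that transition.

For $s=2$ and $N=90{,}000$, the first law gives $\Delta\approx0.23$, close to the value $0.27$ computed in Ref. 1. The coupling $g\approx7\times10^{-4}$ reported in Ref. 14 lies near the second crossover, where the two interaction laws give $0.24$ and $0.44$. Even this weak repulsion can thus matter as much as finite size. These numbers are only indicative. The theorem gives no error bar at a particular $N$, the measured uncertainty is $\pm0.3$, and a slow thermo-optic nonlinearity need not act as an equilibrium pair potential.

The theorem does not resolve structure on scales much finer than $\delta_*$, nor does it treat a finite molecular reservoir. Within these limits, it turns the height of the peak into a measure of the photon interaction.

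**Methods - Loop representation** Write $\beta=1/T$, $\alpha=\beta\mu$ and $\varepsilon=\beta\Omega$. Throughout, $|\beta-1|\le C\delta$ and $-C\delta\le\alpha\le C\delta^2$, except when we invoke convexity in $\alpha$. The notation $X\lesssim Y$ means $X\le CL^CY$. Constants may depend on $w$, $s$ and other fixed parameters. Equation (3) implies

$$\varepsilon\le C\delta^{3/2},\qquad g\le C\max(\varepsilon\delta,\delta^3)\le C\delta^{5/2},\qquad B\ge1/C.\tag{6}$$

Rescaling lengths by $\sqrt\beta$ turns $\beta H$ into a Hamiltonian with one-body part $h=-\frac12\Delta+\frac12\varepsilon^2|x|^2-\varepsilon$ and pair potential $v(x)=g\beta w(\sqrt\beta x)$. Let $G_k$ be the kernel of $e^{-kh}$, and let $z_k=\mathrm{Tr}\,e^{-kh}=(1-e^{-\varepsilon k})^{-2}$. Mehler's formula gives

$$G_k(x,x)=z_k\frac{b_k}{\pi}e^{-b_k|x|^2},\qquad b_k=\varepsilon\tanh\frac{\varepsilon k}2,\qquad G_k(x,x')\le\varepsilon+\frac1k.\tag{7}$$

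We also use $G_k(x,x')^2\le G_k(x,x)G_k(x',x')$.

The Feynman–Kac formula gives the loop representation [15]

$$Z=\sum_{m\ge0}\frac1{m!}\int e^{-W(\omega_1,\dots,\omega_m)}\,d\nu^{\otimes m},\qquad\nu=\sum_{k\ge1}\nu_k.$$

The measure $\nu_k$ is the Brownian bridge measure on closed paths of duration $k$, integrated over the starting point and weighted by

$$\frac sk\exp\Big[(\alpha+\varepsilon)k-\tfrac12\varepsilon^2\int_0^k|\omega|^2\Big].$$

Its mass is $se^{\alpha k}z_k/k$. At time $\tau\in[0,1]$, such a loop carries $k$ particles, at the points $\omega(\tau+j)$. The quantity $W\ge0$ is the pair energy of all particles, averaged over $\tau$.

Write $W(\omega)$ for the self-energy of a loop and $W(\omega,\eta)$ for its interaction with a configuration $\eta$. Singling out one loop in the series gives the Georgii–Nguyen–Zessin identity [16],

$$\Big\langle\sum_{\omega\in\eta}F(\omega)\Big\rangle=\int Fr\,d\nu,\qquad r(\omega)=\langle e^{-W(\omega)-W(\omega,\eta)}\rangle.$$

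Hence

$$0\le1-r(\omega)\le W(\omega)+\langle W(\omega,\eta)\rangle.\tag{8}$$

In particular, the one-loop density is at most $\nu$. Singling out two loops shows that the two-loop density is at most $\nu\otimes\nu$. These statements remain true if the durations are restricted.

Call a loop *short* if $k\le K=\lceil\delta^{-3/2}L^3\rceil$, and *long* otherwise. Let $Z_<$ and $Z_>$ be the partition functions with only short or only long loops. Since $v\ge0$,

$$Z_<\le Z\le Z_<Z_>.\tag{9}$$

**Short loops** For $k\le K$ we have $e^{\alpha k}\le2$, $\varepsilon k\lesssim1$ and $z_k\lesssim N/k^2$. By (7), the particles in short loops have density $\lesssim1$ and mean number $\lesssim N$. Thus the mean interaction of any loop of duration $k$ with the short loops is $\lesssim gk$.

Under the normalized measure $\nu_k$, the mean self-energy is

$$\frac{k}{2z_k}\sum_{j=1}^{k-1}\iint v(x-x')G_j(x,x')G_{k-j}(x,x')\,dx\,dx'.\tag{10}$$

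For $j\le k/2$ the double integral is at most $(\varepsilon+1/j)gz_{k-j}\le4(\varepsilon+1/j)gz_k$. So, for every $k$, the terms with $\min(j,k-j)\le K$ contribute $\lesssim gk$ to (10). We also have the pointwise bound $W(\omega)\le Cgk^2$.

From now on let $F(\omega)=\varepsilon^2\int_0^k|\omega|^2-\varepsilon k$, so that $\beta\partial_\beta\nu=-F\nu$. Differentiating (7) in $\varepsilon$ shows that the mean of $|F|$, given $\omega(0)=x$, is at most $C(1+\varepsilon k+b_k|x|^2)$. For short loops, $|F|\nu_k$ therefore has mass $\lesssim N/k^3$, and each of its $k$ particles has density $\lesssim1/k^2$.

**Lemma 1.** *There are $d_0,d_1$, independent of $\beta$ and $\alpha$, such that*

$$\ln Z_<=d_0+d_1\beta+\frac{s\zeta(3)}{\varepsilon^2}+\frac{s}{\varepsilon^2}\sum_{k\le K}\frac{e^{\alpha k}-1}{k^3}+R,\qquad|R|\lesssim N\delta^{7/2}+|\alpha|N\delta^{3/2}.$$

*Proof.* Let $Z_<^0$ be the value at $g=0$, and let $Q=\ln(Z_</Z_<^0)$. Jensen's inequality and the bounds above give $0\le-Q\lesssim gN$. With integrals restricted to short loops,

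$$\partial_\alpha Q=-\int k(1-r)\,d\nu,\qquad\beta\partial_\beta Q=\int F(1-r)\,d\nu-\langle W'\rangle.$$

Here $W'$ is the pair energy for the potential $\beta\partial_\beta v$, whose modulus is at most $Cg(1+|x|)^{-4}$.

By (8), each integral is $\lesssim gN\sum_{k\le K}1/k\lesssim gN$. We use (10) for the first and $W(\omega)\le Cgk^2$ for the second. The bounds on the one- and two-loop densities give $|\langle W'\rangle|\lesssim gN$. Consequently $|Q(\beta,\alpha)-Q(1,0)|\lesssim gN\delta\lesssim N\delta^{7/2}$.

It remains to expand $\ln Z_<^0=s\sum_{k\le K}e^{\alpha k}z_k/k$. Write $z_k=(\varepsilon k)^{-2}+\psi(\varepsilon k)$, where

$$|\psi(x)|\le C(1+1/x),\qquad|x\psi'(x)|+|x^2\psi''(x)|\le C/x.$$

At $\alpha=0$, the difference $\ln Z_<^0-s\zeta(3)/\varepsilon^2$ has second $\beta$-derivative $O(N/K^2+1/\varepsilon)=O(N\delta^{3/2})$. It is therefore affine in $\beta$ up to $O(N\delta^{7/2})$. The contribution of $\psi$ to the $\alpha$-dependence is at most $C|\alpha|(L/\varepsilon+K)\lesssim|\alpha|N\delta^{3/2}$. ∎

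For $\alpha=a\delta^2$, the term containing the sum in Lemma 1 equals $\alpha\sigma/\varepsilon^2+O(|\alpha|N/K+\alpha^2NL)$. Hence

$$\ln Z_<=d_0+d_1\beta+\frac{s\zeta(3)+\alpha\sigma}{\varepsilon^2}+o(B).\tag{11}$$

**Long loops** Put $D(\rho)=\frac12\iint\rho(x)v(x-x')\rho(x')$, so that $D(\rho)\le\frac g2\int\rho^2$. Since $\hat v\ge0$, any $n$ points and any integrable $\rho\ge0$ satisfy

$$\sum_{i<j}v(x_i-x_j)\ge\sum_i(v*\rho)(x_i)-D(\rho)-\tfrac12nv(0).\tag{12}$$

**Lemma 2.** *Let $\alpha=a\delta^2$ and $0<\theta<1$. If $f\ne0$ or $a+\theta\le0$, then*

$$\ln Z_>\le B\sup_{y\ge0}\left[(a+\theta)y-(1-\theta)f(y)\right]+o(B)+O(L).$$

*Proof.* Set $\lambda=(a+\theta/2)\delta^2$. If $\lambda\le0$, take $\rho=0$. Otherwise take $\rho=\phi^2$, where $\phi>0$ minimizes the Hartree functional

$$\langle\phi,h\phi\rangle+D(\phi^2)-\lambda\|\phi\|^2.$$

Its Euler–Lagrange equation shows that the minimum is $-D(\rho)$ and that $\phi$ is the ground state of $h+v*\rho$, with eigenvalue $\lambda$. In both cases $h+v*\rho\ge\lambda$.

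For $k>K$ it follows that $\mathrm{Tr}\,e^{-k(h+v*\rho)}\le e^{-(k-K)\lambda}z_K$. Apply (12) at each time $\tau$ and use $v(0)=o(\delta^2)$. This gives

$$\ln Z_>\le D(\rho)+Cz_K\sum_{k>K}\frac{e^{-\theta\delta^2k/4}}k\le D(\rho)+C(1+BL^{-6})L.$$

To bound $D(\rho)$, choose an even Schwartz probability density $\xi$ whose Fourier transform is supported where $\hat v\ge(1-\theta)g$. Put $\tilde\phi=(\xi*\phi^2)^{1/2}$ and $n=\|\phi\|^2=\|\tilde\phi\|^2$. Then $D(\phi^2)\ge(1-\theta)\frac g2\int\tilde\phi^4$. Passing to $\tilde\phi$ does not increase the kinetic energy, by its convexity in the density, and it raises the trap energy by at most $C\varepsilon^2n$. As $h\ge0$,

$$\langle\phi,h\phi\rangle+D(\phi^2)\ge(1-\theta)\beta E(n)-C\varepsilon^2n.$$

This also gives the coercivity needed for the minimizer to exist. Since $\varepsilon^2=o(\delta^2)$, we obtain $D(\rho)\le\sup_n[(a+\theta)\delta^2n-(1-\theta)\beta E(n)]$. Substituting $n=N\delta y$ proves the claim. ∎

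**Proposition.** *There is $d_2$, independent of $\beta$ and $a$, such that for $a\ne0$, uniformly in $\beta$,*

$$p_N(\beta,a):=\frac1B\left[\ln Z(\beta,a\delta^2)-d_2-d_1\beta-\frac{s\zeta(3)+a\delta^2\sigma}{\varepsilon^2}\right]\longrightarrow P(a)\in(-\infty,\infty].$$

*Proof.* Passing to subsequences, we distinguish two cases.

*Case 1: $B>L^2$.* Take $d_2=d_0$. Equations (9) and (11) and Lemma 2, with $\theta\to0$, give $\limsup p_N\le P(a)$. For $a<0$ we have $P(a)=0$, and $Z\ge Z_<$ gives the matching lower bound.

For $a>0$, let $\Gamma$ be the interacting Gibbs state at $\alpha'=-\delta^2$. By (7) and (8), its density satisfies $\rho_\Gamma\le C(L+\varepsilon/\delta^2)$. By convexity in $\alpha$ and the result for $a<0$, its mean number obeys

$$N_\Gamma\ge\frac{\ln Z(-\delta^2)-\ln Z(-2\delta^2)}{\delta^2}=\frac{\sigma}{\varepsilon^2}+o(N\delta).$$

Displace $\Gamma$ by the Weyl operator of the Gross–Pitaevskii minimizer with $n=N\delta y$ particles, in one polarization. The entropy is unchanged. Terms that do not conserve particle number have zero mean in $\Gamma$. The direct and exchange cross terms are each at most $gn\|\rho_\Gamma\|_\infty$, by the Cauchy–Schwarz inequality. The Gibbs variational principle gives

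$$\ln Z(\alpha)\ge\ln Z(\alpha')+(\alpha-\alpha')N_\Gamma+\alpha n-\beta E(n)-2gn\|\rho_\Gamma\|_\infty.$$

By (6), the last term divided by $B$ is

$$O(gL/\delta^2+g\varepsilon/\delta^4)=O(\delta^{1/2}L+1/B)\to0.$$

Thus $\liminf p_N\ge ay-f(y)$ for every $y>0$, as required.

*Case 2: $B\le L^2$.* Now $\varepsilon\ge\delta^{3/2}/CL$. Consequently $\varepsilon K\ge L^2/C$, $g\le C\varepsilon\delta$ and $gN\delta\lesssim\delta^{1/2}$. It follows that $f(y)=\kappa y^2/4\pi$, with $\kappa=\lim g\varepsilon N/\delta<\infty$. Write

$$Z_>=\sum_ne^{\alpha n}Z_{>,n},\qquad\sum_nm_nx^n=\exp\Big(s\sum_{k>K}\frac{x^k}k\Big).$$

Fix $M$. For $n\le MN\delta$ we have $gn\lesssim\delta^{1/2}$ and $g\varepsilon n^2\lesssim1$.

For the lower bound, fix long durations $k_i$ with sum $n\le MN\delta$, and apply Jensen's inequality to independent loops. By (7), the density $G_k(x,x)/z_k$ has squared $L^2$ norm at most $\varepsilon/2\pi$. Two loops therefore have mean interaction at most $k_ik_jg\varepsilon/2\pi$.

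In (10), each double integral with $\min(j,k-j)>K$ is at most $gz_jz_{k-j}\varepsilon/2\pi$, where $z_j,z_{k-j}=1+O(e^{-\varepsilon K})$. The remaining terms contribute $\lesssim gk$. The total mean energy is thus at most $g\varepsilon n^2/4\pi+o(1)$. A second use of Jensen's inequality includes the interaction with short loops, at a cost $\lesssim gn=o(1)$ in the exponent. Since $z_k\ge1$,

$$Z\ge Z_<\sum_{n\le MN\delta}m_n\exp\left[\alpha n-\frac{g\varepsilon n^2}{4\pi}-o(1)\right].\tag{13}$$

For the upper bound, use (12) at fixed $n$ with $\rho=\bar n\phi_0^2$. Here $\phi_0$ is the normalized ground state of $h$ and $\bar n=\min(n,MN\delta)$. The potential $v*\rho$ is at most $g\bar n\varepsilon/\pi$, while $h$ has gap $\varepsilon$. Perturbation theory for the lowest eigenvalue of $h+v*\rho$ therefore gives

$$\lambda_1=\frac{g\varepsilon\bar n}{2\pi}\left[1+O(\delta^{1/3})\right]\le\frac\varepsilon2.$$

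The higher eigenvalues are no smaller than those of $h$. Hence, for $k>K$,

$$\mathrm{Tr}\,e^{-k(h+v*\rho)}\le e^{-k\lambda_1}+z_k-1\le e^{-k\lambda_1}(1+Ce^{-\varepsilon K/2}).$$

There are at most $n$ loops, so

$$Z_{>,n}\le m_n\exp\left[-n\lambda_1+\frac{g\varepsilon\bar n^2}{4\pi}+Cn\left(g+e^{-\varepsilon K/2}\right)\right].\tag{14}$$

For $n\le MN\delta$ the exponent is $-g\varepsilon n^2/4\pi+o(1)$, which matches (13). For larger $n$ it is at most $-n\delta^2[\kappa M/4\pi-o(1)]$.

Finally, place the weights $(Ke^\gamma/N\delta)^sm_n$ at the points $y=n/N\delta$, where $\gamma$ is Euler's constant. Since $K\to\infty$ and $K/N\delta\to0$, the Laplace transform of this measure at $\theta>0$ is

$$\left(\frac{Ke^\gamma}{N\delta}\right)^s\exp\Big(s\sum_{k>K}\frac{e^{-\theta k/N\delta}}k\Big)\longrightarrow\theta^{-s}.$$

By the continuity theorem for Laplace transforms, the measure converges to $y^{s-1}dy/(s-1)!$. The convergence is weak after multiplication by any $e^{-\theta y}$.

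If $\kappa>0$ or $a<0$, the bound (14) makes the terms with $n>MN\delta$ decay exponentially in $y$ once $M$ is large. For $B_\infty<\infty$, letting $N\to\infty$ and then $M\to\infty$ gives the integral defining $P$. For $B_\infty=\infty$, Laplace's principle gives the supremum. If $\kappa=0$ and $a>0$, equation (13) gives $p_N\to\infty$. In each case $d_2=d_0+s\ln(N\delta/Ke^\gamma)-\ln(s-1)!$. ∎

**Specific heat: proof of (a) and (b)** Let $\Phi(\beta)=\min_\alpha[\ln Z-\alpha N]$. Then $U=-\Phi'$ and $c=\beta^2\Phi''/N$. Put $\beta^{-2}=1-\delta y$, so that $\sigma/\varepsilon^2=N(1-\delta y)$. By the definition of $p_N$,

$$\Phi=d_2+d_1\beta+\frac{s\zeta(3)}{\varepsilon^2}-B\Psi_N(y),\qquad\Psi_N(y)=\sup_a[ay-p_N(\beta,a)].$$

Each $p_N$ is convex in $a$. Pointwise convergence of convex functions on a dense set, with a finite limit on some interval, implies convergence of their Legendre transforms. That convergence is locally uniform in the interior of the limiting domain [17]. Hence $\Psi_N\to I$ locally uniformly on $y>0$.

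Differentiating $\Phi$ twice gives the exact identity

$$\frac{A-c}{\delta}=Ay+4(1-\delta y)^2\Psi_N''-6\delta(1-\delta y)\Psi_N'.\tag{15}$$

Moving the derivatives onto the test function proves (a).

For (b), take $\alpha=a\delta/L$ with $a<0$. Since $Z_>$ increases with $\alpha$, Lemma 2 gives $\ln Z_>=O(B+L)=o(N\delta^2/L)$. Moreover, as $\alpha\uparrow0$,

$$\sum_{k\ge1}\frac{e^{\alpha k}-1-\alpha k}{k^3}=\frac{\alpha^2}2\left[\ln\frac1{|\alpha|}+O(1)\right].$$

Together with Lemma 1, this yields

$$\ln Z=d_0+d_1\beta+\frac{s\zeta(3)+\alpha\sigma}{\varepsilon^2}+\frac{N\delta^2}{L}\left[\frac{a^2}{2\zeta(2)}+o(1)\right].$$

For $y<0$, the Legendre transform of $a^2/2\zeta(2)$ is $\zeta(2)y^2/2$, attained at a negative $a$. Repeating (15) with $N\delta^2/L$ in place of $B$ proves (b). ∎

**Photon-number ramp: proof of (c)** Now $\beta=1$ and $\delta\asymp\delta_*$. By (4), either $f\ne0$ or $B_\infty<\infty$. The chemical potential $\alpha=a\delta^2$ solves $\partial_ap_N=y/(1-\delta y)$. By convexity, $a$ is bounded for $y$ in compact subsets of $(0,\infty)$ and converges to $I'(y)$ almost everywhere. If $f=0$, it stays negative and bounded away from zero.

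Let $n_>$ be the number of particles in long loops, and let $V_>=\sum_{\text{long}}\varepsilon^2\int|\omega|^2$. We apply $\langle X\rangle\le\ln\langle e^X\rangle$, with a small fixed $\theta>0$, to

$$X=\theta\delta^2n_>,\qquad X=\tfrac12W,\qquad X=\tfrac14V_>-(1-2^{-1/2})\varepsilon n_>.$$

These choices respectively raise $\alpha$ for long loops, halve $g$, and replace $\varepsilon$ by $\varepsilon/\sqrt2$ for long loops. Lemma 2 applies to each modified long-loop gas and bounds its logarithmic partition function by $C(B+L)$. Using (9) and $|Q|\lesssim gN$, we obtain

$$\langle n_>\rangle\lesssim N\delta,\qquad\langle W\rangle\lesssim gN+B,\qquad\langle V_>\rangle\lesssim B+\varepsilon N\delta.\tag{16}$$

The internal energy is $U=-\partial_\beta\ln Z=\langle\sum_\omega F(\omega)\rangle+\langle W'\rangle$. We bound its parts in turn.

*Interaction term.* Divide the plane into equal cells so small that $v\ge g/C$ between points of one cell, and let $n_j$ be their occupations. The decay of $w$ gives the standard superstability estimate [18], here averaged over $\tau$:

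$$|W'|\le Cg\sum_jn_j^2\le C\Big(W+g\sum_jn_j\Big).$$

By (6) and (16), $|\langle W'\rangle|\lesssim N\delta^{5/2}$.

*Long loops.* Their contribution has modulus at most $\langle V_>\rangle+\varepsilon\langle n_>\rangle\lesssim N\delta^{5/2}$.

*Short loops.* Their contribution is $\int F\,d\nu-\int F(1-r)\,d\nu$, with $k\le K$ in both integrals. Apply (8) to the second integral. The self-energy and the interaction with other short loops give $\lesssim gN$, as in Lemma 1. The particle density of $\sum_{k\le K}|F|\nu_k$ is $\lesssim1$, so the interaction with long loops gives $\lesssim g\langle n_>\rangle$. The first integral is

$$s\sum_{k\le K}\frac{e^{\alpha k}}k\left[\frac2{(\varepsilon k)^2}-\varepsilon k\,\psi'(\varepsilon k)\right]=U_0+2\alpha N+o(N\delta^2).$$

Here $U_0=AN/3+O(N\delta^{3/2})$ does not depend on $\alpha$.

Altogether, $U=U_0+2N\delta^2[a+o(1)]$, locally uniformly in $y$. Insert this into (2), with $N'=N/(1-\delta y)$. The first term is $A(1-\delta y)+o(\delta)$. The second is $-4\delta(1-\delta y)^2\,\partial_y[a+o(1)]$. Integration against a test function proves (c). ∎
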